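\documentclass{amsart}
\usepackage{amssymb,enumitem,natbib,hyperref}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathbb{R}_\bot}
\newcommand{\pmR}{\overline{\mathbb{R}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pmRX}{\pmR^{\X}}
\newcommand{\bB}{\bar B}
\newcommand{\bF}{\bar F}
\newcommand{\bk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rg}{Rg}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the tropical Aronszajn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aubin-Frankowski and Gaubert proved that a kernel on an arbitrary set is tropically positive semidefinite exactly when it has a max-plus feature map, and exactly when it is a sesquilinear reproducing kernel obeying a Cauchy--Schwarz inequality. We give a short, self-contained proof. A positive kernel is the supremum of the tropical squares below it, and one exchange of suprema turns this fact into an estimate that contains all the monotonicity statements of the theorem. A side condition on infinite values turns out to be superfluous. We also reprove the passage from function spaces back to kernels, by a Riesz-type argument that writes the kernel down and needs no representation theorem for conjugations.
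\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Context.} By the theorem of \citet{aronszajn}, a positive semidefinite kernel can equally be described by a feature map or by the Hilbert space of functions it reproduces. \citet{AG} found a max-plus counterpart, in which Fenchel--Moreau conjugations take the place of integral operators. The function spaces so obtained include those of convex, semiconvex and $1$-Lipschitz functions. The purpose of this note is to simplify the proof of their theorem.

\medskip
\noindent\textbf{Main results.} With the terminology recalled in Sections~\ref{sec:prelim} and~\ref{sec:squares}, the theorem reads as follows.

\begin{Theorem}[{\citealp[Theorem 1.2]{AG}}]\label{thm:main}
Let $\X$ be any set. For $b:\X\times\X\to\R\cup\{-\infty\}$, these assertions are equivalent:
\begin{enumerate}[label=\roman*),leftmargin=*]
\item\label{it:tpsd} $b$ is tropically positive semidefinite;
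\item\label{it:feat} there are a set $\Z$ and a feature map $\psi:\X\times\Z\to\R\cup\{-\infty\}$ with
\begin{equation}\label{eq:feat}
b(x,y)=\sup_{z\in\Z}\,[\psi(x,z)+\psi(y,z)]\qquad\forall\,x,y\in\X;
\end{equation}
\item\label{it:rk} $b$ is the sesquilinear reproducing kernel of $\Rg(B)$, the max-plus completion of the span of the functions $b(\cdot,x)$, and the Cauchy--Schwarz inequality holds:
\begin{equation}\label{eq:CS}
\bk{f,\bB g}\le\max\big(\bk{f,\bB f},\bk{g,\bB g}\big)\qquad\forall\,f,g\in\pmRX.
\end{equation}
\end{enumerate}
\end{Theorem}

The detailed form of the theorem \citep[Propositions 3.3 and 4.1]{AG} lists four more equivalent conditions, such as the cyclic monotonicity of $\bB$. They are the object of Corollary~\ref{cor:monotone}.

Our proof is the single cycle \ref{it:tpsd}$\Rightarrow$\ref{it:feat}$\Rightarrow$\ref{it:rk}$\Rightarrow$\ref{it:tpsd}. Call a kernel of the form $z(x)+z(y)$ a \emph{tropical square}. We take as features all the functions $z$ whose square lies below $b$, so that one half of \eqref{eq:feat} holds by definition. The factorization then passes from points to functions, and yields a functional $N$ with $\bk{f,\bB g}\le N(f)+N(g)$, with equality when $f=g$. Every required inequality can be read off from this one.

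The original proof, which is the only one we know for arbitrary $\X$, is also elementary. However, it treats factorization and monotonicity independently, through twelve implications in all, and it quotes the reproducing identity. Table~\ref{tab:compare} shows what is saved. Our argument also removes a hypothesis: \eqref{eq:CS} was originally paired with the requirement that $b(x,x)=-\infty$ force $b(x,\cdot)\equiv-\infty$.

Aronszajn's theory also goes from a space to its kernel. The tropical version of this direction is \citet[Theorem 5.1]{AG}. It is proved there by establishing Scott continuity, extending an operator to all of $\pmRX$, and invoking theorems of \citet{singer84} and \citet{AGK}. In Theorem~\ref{thm:converse} we replace these steps by an explicit formula. That result is not needed for Theorem~\ref{thm:main}.

\begin{table}[ht]
\caption{The steps of the two proofs}\label{tab:compare}
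\scriptsize
\begin{tabular}{p{0.27\textwidth}|p{0.34\textwidth}|p{0.28\textwidth}}
Step & Original proof & This note\\ \hline
Positivity gives a factorization & feature map on $\X\times\X$, defined by three cases & evaluation at a point, $\psi(x,z)=z(x)$\\ \hline
Its converse, and monotonicity & two separate estimates & one estimate, \eqref{eq:key}\\ \hline
Inequalities with $M$ terms & cycle decomposition for points, computation repeated for functions & one reindexed sum, \eqref{eq:perm}\\ \hline
Cauchy--Schwarz gives positivity & two cases, one of them settled by an extra hypothesis & one case, no extra hypothesis\\ \hline
Reproducing identity & quoted & proved, Lemma~\ref{lem:rep}\\ \hline
From a space to its kernel & continuity, extension, two quoted theorems & $b(x,y)=\bk{e_x,\bF e_y}$
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Related work.} For finite matrices, the equivalence of \ref{it:tpsd} and \ref{it:feat} is due to \citet{CC}, whose induction also gives the optimal bound on $|\Z|$. \citet{yu} derived it from polyhedral subdivisions, describing the tropical positive cone as the tropical convex hull of the squares. She also proved the permutation inequality for matrices, one cycle at a time. Features supported on two points, which we use as witnesses, appear in the proof of \citet{AG}. They cannot be avoided (Remark~\ref{rmk:two}). Our choice of $\Z$ imitates a classical fact: the unit ball of the Hilbert space with kernel $k$ consists of the $h$ for which $k(x,y)-h(x)h(y)$ is positive semidefinite \citep[Chapter 3]{PR}. Links between Cauchy--Schwarz inequalities and diagonal quadratic forms over tropical semirings were studied by \citet{IKR}.

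Lemma~\ref{lem:rep} is the standard biconjugation argument \citep{moreau,singer97}, included for completeness. Section~\ref{sec:riesz} applies to point evaluations the idea of the idempotent Riesz theorem \citep{LMS,CGQ}. The functions $e_x$ used there are central to \citet{AG2}, which also extends the characterization of ranges to pairs of spaces. Viewing a conjugation as an adjunction for the duality product, and not merely for the order, is the approach of \citet{willerton}. A parallel result for dualities of sets is due to \citet{zoo}. None of these results is assumed below.

Section~\ref{sec:prelim} sets up the notation and the reproducing property. Theorem~\ref{thm:main} is proved in Section~\ref{sec:squares}, and its variants in Section~\ref{sec:monotone}. Section~\ref{sec:riesz} recovers the kernel from the space.

\section{Preliminaries on the duality product}\label{sec:prelim}

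\noindent\textbf{Notations:} We write $\pmR=[-\infty,+\infty]$, $\mR=[-\infty,+\infty)$ and $[M]=\{1,\dots,M\}$. In every sum $-\infty$ is absorbing, and $a-c$ means $a+(-c)$. This is the lower addition of \citet{moreau}. It is commutative, associative and nondecreasing, and it distributes over arbitrary suprema, with $\sup\emptyset=-\infty$. The function $\delta_x$ equals $0$ at $x$ and $+\infty$ elsewhere. A \emph{complete submodule} is a subset of $\pmRX$ closed under arbitrary suprema and under adding real constants. It is then closed under adding infinite constants too, since these are suprema of sets of reals.

\medskip
For $f,g\in\pmRX$ and a kernel $b:\X\times\X\to\pmR$, the duality product and the conjugation are
\[
\bk{f,g}:=\sup_{x\in\X}\,[g(x)-f(x)],\qquad \bB f(x):=\sup_{y\in\X}\,[b(x,y)-f(y)].
\]
The map $\bB$ reverses the order. Directly from the definitions, for real $\lambda,s,t$,
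\begin{gather}
\bk{f,g}\le\lambda\iff g-\lambda\le f,\label{eq:res}\\
\bk{f,\bB g}=\sup_{x,y\in\X}\,[b(x,y)-f(x)-g(y)],\label{eq:form}\\
\bk{\delta_x+s,\bB(\delta_y+t)}=b(x,y)-s-t.\label{eq:dirac}
\end{gather}
The range $\Rg(B):=\{\bB f\mid f\in\pmRX\}$ consists of the functions $\sup_y[a_y+b(\cdot,y)]$ with $a_y\in\pmR$. By distributivity it is a complete submodule, and it is plainly the smallest one containing all the $b(\cdot,y)$. This is the max-plus completion meant in Theorem~\ref{thm:main}.

\begin{Definition}
The map $\bB$ is \emph{hermitian} if $\bk{f,\bB g}=\bk{g,\bB f}$ for all $f,g\in\pmRX$. We call $b$ the \emph{sesquilinear reproducing kernel} of $\Rg(B)$ if $\bB$ is hermitian and
\begin{equation}\label{eq:rep}
g(x)=\bB\bB g(x)=\bk{\bB g,b(\cdot,x)}\qquad\forall\,g\in\Rg(B),\ x\in\X.
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:rep}
The map $\bB$ is hermitian if and only if $b$ is symmetric, and in that case \eqref{eq:rep} holds.
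\end{Lemma}
\begin{proof}
The equivalence follows from \eqref{eq:form} and \eqref{eq:dirac}. If $\bB$ is hermitian, then for every $f$ we have $\bk{f,\bB\bB f}=\bk{\bB f,\bB f}\le0$, so $\bB\bB f\le f$ by \eqref{eq:res}. For $g=\bB f$ this gives $g\ge\bB\bB g=\bB(\bB\bB f)\ge\bB f=g$. The second equality in \eqref{eq:rep} follows from the symmetry of $b$.
\end{proof}

\section{Positive kernels as suprema of tropical squares}\label{sec:squares}

\begin{Definition}\label{def:tpsd}
A kernel $b:\X\times\X\to\mR$ is \emph{tropically positive semidefinite} (tpsd) if it is symmetric and $b(x,y)+b(y,x)\le b(x,x)+b(y,y)$ for all $x,y\in\X$.
\end{Definition}

Put $\phi(x):=b(x,x)/2$. For symmetric $b$, the last condition reads
\begin{equation}\label{eq:tpsd}
b(x,y)\le\phi(x)+\phi(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{it:tpsd}$\Rightarrow$\ref{it:feat}. Let
\[
\Z:=\{z:\X\to\mR\mid z(u)+z(v)\le b(u,v)\ \ \forall\,u,v\in\X\},\qquad\psi(x,z):=z(x).
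\]
It suffices to find, whenever $b(x,y)>-\infty$, some $z\in\Z$ with $z(x)+z(y)=b(x,y)$. By \eqref{eq:tpsd}, $b(x,y)=\phi(x)+\phi(y)-2\varepsilon$ for a real $\varepsilon\ge0$. Take $z=\phi-\varepsilon$ on $\{x,y\}$ and $z=-\infty$ elsewhere. The constraint defining $\Z$ is an equality at $(x,y)$ and $(y,x)$, it holds on the diagonal because $z\le\phi$, and its left side is $-\infty$ at every other pair.

\ref{it:feat}$\Rightarrow$\ref{it:rk}. The kernel is symmetric, hence reproducing by Lemma~\ref{lem:rep}. Extend the feature map to functions by $\Psi f(z):=\sup_x[\psi(x,z)-f(x)]$. Inserting \eqref{eq:feat} in \eqref{eq:form} and exchanging the suprema gives
\[
\bk{f,\bB g}=\sup_{z\in\Z}\,[\Psi f(z)+\Psi g(z)].
\]
Hence, with $N(f):=\sup_z\Psi f(z)$,
\begin{equation}\label{eq:key}
\bk{f,\bB g}\le N(f)+N(g),\qquad\bk{f,\bB f}=2N(f).
\end{equation}
Since $N(f)+N(g)\le\max(2N(f),2N(g))$, we obtain \eqref{eq:CS}.

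\ref{it:rk}$\Rightarrow$\ref{it:tpsd}. The kernel is symmetric by Lemma~\ref{lem:rep}. For any reals $s\ge\phi(x)$ and $t\ge\phi(y)$, \eqref{eq:CS} and \eqref{eq:dirac} give
\[
b(x,y)-s-t\le\max\big(b(x,x)-2s,\ b(y,y)-2t\big)\le0.
\]
Letting $s\downarrow\phi(x)$ and $t\downarrow\phi(y)$ in $b(x,y)\le s+t$ yields \eqref{eq:tpsd}.
\end{proof}

Allowing $\pmR$-valued feature maps in \ref{it:feat} changes nothing, because \eqref{eq:feat} forces $2\psi(x,z)\le b(x,x)<+\infty$.

\medskip
\noindent\textbf{Example of the functional $N$:} Every feature map satisfies $\sup_z\psi(x,z)=\phi(x)$, so $N(f)=\bk{f,\phi}$ depends only on the diagonal of $b$. For the Euclidean inner product, $\bB f$ is the Fenchel conjugate $f^*$, and the equality in \eqref{eq:key} becomes $\sup_x[f^*(x)-f(x)]=\sup_x[\|x\|_2^2-2f(x)]$.

\begin{Remark}[Two-point features are necessary]\label{rmk:two}
For any factorization \eqref{eq:feat}, each function $\psi(\cdot,z)$ has its square below $b$. Adapting the clique-cover examples of \citet{CC}, let $b$ equal $0$ on the diagonal and on the edges of a triangle-free graph, and $-\infty$ elsewhere. This kernel is tpsd. The points where a feature is finite form a clique, so there are at most two of them.
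\end{Remark}

\section{Monotonicity as a consequence of the factorization}\label{sec:monotone}

The remaining characterizations come from summing \eqref{eq:key}.

\begin{Corollary}\label{cor:monotone}
Let $b:\X\times\X\to\mR$ be symmetric, or equivalently let $\bB$ be hermitian. Each of the following conditions holds if and only if $b$ is tpsd. They are required for all $M\ge1$, all permutations $\sigma$ of $[M]$, all $x_m\in\X$ and all $f,g,f_m\in\pmRX$, with $f_{M+1}=f_1$.
\begin{enumerate}[label=\alph*),leftmargin=*,itemsep=0.1cm]
\item\label{it:a} $\sum_{m=1}^M b(x_m,x_{\sigma(m)})\le\sum_{m=1}^M b(x_m,x_m)$;
\item\label{it:b} $\bk{f,\bB g}+\bk{g,\bB f}\le\bk{f,\bB f}+\bk{g,\bB g}$;
\item\label{it:c} $\sum_{m=1}^M\bk{f_m,\bB f_{m+1}}\le\sum_{m=1}^M\bk{f_m,\bB f_m}$;
\item\label{it:d} $\max_{m\in[M]}\bk{f_m,\bB f_{m+1}}\le\max_{m\in[M]}\bk{f_m,\bB f_m}$.
\end{enumerate}
\end{Corollary}
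\begin{proof}
If $b$ is tpsd, then \eqref{eq:key} gives
\begin{equation}\label{eq:perm}
\sum_{m}\bk{f_m,\bB f_{\sigma(m)}}\le\sum_{m}\big[N(f_m)+N(f_{\sigma(m)})\big]=\sum_{m}2N(f_m)=\sum_{m}\bk{f_m,\bB f_m}.
\end{equation}
This contains \ref{it:b} and \ref{it:c}, and also \ref{it:a} by taking $f_m=\delta_{x_m}$. Condition \ref{it:d} is \eqref{eq:CS} applied to each term. Conversely, take $M=2$. Then \ref{it:d} is \eqref{eq:CS}, so Lemma~\ref{lem:rep} and Theorem~\ref{thm:main} apply. The other three conditions, written for $x,y$ or for $\delta_x,\delta_y$, are the inequality of Definition~\ref{def:tpsd}.
\end{proof}

\begin{Remark}[Infinite values]
Theorem~\ref{thm:main} and Corollary~\ref{cor:monotone} contain all of Propositions 3.3 and 4.1 of \citet{AG}, whose wording differs in two ways.

First, they let $+\infty$ be absorbing on the larger side of \ref{it:b}. Doing so in \ref{it:b} or \ref{it:c} only weakens the inequality we proved. It does not affect our converse, where no term equals $+\infty$. The computation \eqref{eq:perm} is also valid if $+\infty$ is absorbing in all its sums.

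Second, they add to \eqref{eq:CS} and to \ref{it:d} the condition that $b(x,x)=-\infty$ imply $b(x,\cdot)\equiv-\infty$. This condition follows from \eqref{eq:tpsd} and we never assumed it, so the equivalences hold with or without it.
\end{Remark}

\section{From spaces to kernels: a Riesz argument}\label{sec:riesz}

In a Hilbert space, the kernel is obtained by representing the point evaluations and pairing their representatives. The same recipe works here, using only \eqref{eq:res} and the fact that an element of $\pmR$ is determined by its real upper bounds.

\begin{Definition}
An \emph{anti-involution} of a complete submodule $\G$ is an order-reversing map $\bF:\G\to\G$ such that $\bF\bF g=g$ and $\bF(g+\lambda)=\bF g-\lambda$ for all $g\in\G$ and $\lambda\in\R$.
\end{Definition}

\begin{Theorem}\label{thm:converse}
If $b:\X\times\X\to\pmR$ is symmetric, then $\bB$ restricts to an anti-involution of $\Rg(B)$. Conversely, if $\bF$ is an anti-involution of a complete submodule $\G\subset\pmRX$, there is exactly one symmetric kernel $b:\X\times\X\to\pmR$ with $\Rg(B)=\G$ and $\bB=\bF$ on $\G$.
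\end{Theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:rep}. For the converse, set
\[
e_x:=\sup\{g\in\G\mid g(x)\le0\}\in\G.
\]
For $f,g\in\G$ and $\lambda\in\R$ we have
\[
g(x)\le\lambda\iff g-\lambda\le e_x,\qquad\qquad \bF g-\lambda\le f\iff\bF f\le g+\lambda,
\]
the first by the definition of $e_x$, the second by applying $\bF$. By \eqref{eq:res}, these say that
\begin{equation}\label{eq:riesz}
g(x)=\bk{e_x,g},\qquad\qquad\bk{f,\bF g}=\bk{g,\bF f}.
\end{equation}
Hence $b(x,y):=\bk{e_x,\bF e_y}$ is symmetric, $b(\cdot,y)=\bF e_y\in\G$, and
\[
\bF g(x)=\bk{e_x,\bF g}=\bk{g,\bF e_x}=\bk{g,b(\cdot,x)}=\bB g(x)\qquad\forall\,g\in\G.
\]
Thus $\G=\bF(\G)\subset\Rg(B)$, while $\Rg(B)\subset\G$ because $\G$ contains every $b(\cdot,y)$. Finally, any kernel $b'$ with the stated properties has $b'(\cdot,x)\in\G$, so $b'(y,x)=\bk{e_y,b'(\cdot,x)}=\bF e_y(x)$. This proves uniqueness.
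\end{proof}

\begin{Remark}[Sesquilinearity]
In \citet[Theorem 5.1]{AG}, the involution $\bF$ is asked to be sesquilinear, that is, to turn finite infima into suprema and added constants into subtracted ones. Such a map reverses the order, so Theorem~\ref{thm:converse} applies to it. Nothing is lost in the other direction either. Indeed, $\bB$ is sesquilinear on $\pmRX$ by distributivity, and any order-reversing involution of $\G$ turns infima taken in $\G$ into suprema.
\end{Remark}

\begin{Remark}[Positivity read on the space]
Suppose that the kernel of $(\G,\bF)$ never equals $+\infty$. Then it is tpsd if and only if $\bk{f,\bF g}\le\max(\bk{f,\bF f},\bk{g,\bF g})$ for all $f,g\in\G$. Necessity is a special case of \eqref{eq:CS}. For sufficiency, note that $\bk{e_x+s,\bF(e_y+t)}=b(x,y)-s-t$, so the proof of \ref{it:rk}$\Rightarrow$\ref{it:tpsd} applies with $e_x$ in place of $\delta_x$.
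\end{Remark}

\end{document}
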